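\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of bipodality and uniqueness for upper-tail optimizers near the Lubetzky--Zhao boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a $d$-regular graph $H$ with $d\ge2$, and consider the Chatterjee--Varadhan variational problem for the event $t(H,G(n,p))\ge r^{|E(H)|}$. Lim, Im, Kim, Nam, and Yang showed that the symmetry-breaking optimizer is unique and bipodal near each point of the Lubetzky--Zhao boundary with $r\ne(d-1)/d$, and along one curve ending at the remaining boundary point. They also expanded its edge density and its cost. We give a single short proof of both results, without using the bipodality theorem of Kenyon, Radin, Ren, and Sadun. Bipodality holds because the rows of an optimizer solve a one-vertex problem that has at most two solutions. Uniqueness follows from the implicit function theorem, in coordinates built from the moments of the degree function. These coordinates do not degenerate at $r=(d-1)/d$, so bipodality, uniqueness, and the expansions hold in a neighborhood of the entire boundary.
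\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G(n,p)$ be the Erd\H{o}s--R\'enyi random graph, and let $t(H,G)$ be the fraction of maps $V(H)\to V(G)$ that are homomorphisms. The upper-tail problem concerns the event
\[
  \mathcal E_{H,p,r}:=\{t(H,G(n,p))\ge r^{|E(H)|}\},\qquad 0<p<r<1.
\]
One asks how unlikely this event is, and what the random graph looks like when it occurs. For the sparse regime $p\to0$ we refer to \cite{CD,HMS,LZsparse} and the references there.

Here $p$ and $r$ are fixed, and $H$ is a simple $d$-regular graph with $d\ge2$. One way to produce $\mathcal E_{H,p,r}$ is to raise every edge probability to $r$. This costs $J_p(r)$ per pair of vertices, where
\[
  J_p(z):=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}.
\]
Chatterjee and Varadhan~\cite{CV} found that this strategy is optimal for some parameters (the \emph{replica-symmetric phase}) and not for others (the \emph{symmetry-breaking phase}). Lubetzky and Zhao~\cite{LZ} located the boundary $p=\pc(r)$ between the phases; symmetry is broken when $p<\pc(r)$. They asked whether the optimal structure is then \emph{bipodal}, that is, a two-block model. Lim, Im, Kim, Nam, and Yang~\cite{LIKNY} answered this question near the boundary, with a weaker conclusion at the exceptional density
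\[
  r_*:=\frac{d-1}{d}.
\]
As in their work, we measure the distance from the boundary by
\[
  \lambda=\lambda(p,r):=\log\frac{1-p}{p}-\log\frac{1-\pc(r)}{\pc(r)}.
\]

\begin{theorem}[Informal main results]\label{thm:informal}
Suppose that $H$ is $d$-regular, where $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Near any point of the phase boundary, and for $p<\pc(r)$, the random graph conditioned on $\mathcal E_{H,p,r}$ converges to a single nonconstant two-block model whose parameters are analytic in $(p,r)$. For a positive analytic function $A_H$,
\[
  \log\PP(\mathcal E_{H,p,r})=-\Bigl(J_p(r)-\frac{\lambda^2}{2A_H(r)}+O(\lambda^3)\Bigr)\frac{n^2}2+o(n^2).
\]
If $r\ne r_*$ is fixed and $p\uparrow\pc(r)$, one block disappears and the density of the other tends to $r$.
\item An analytic curve $(p_h,r_h)$ in the symmetry-breaking phase tends to $(\pc(r_*),r_*)$ as $h\downarrow0$, in such a way that both block sizes tend to $1/2$, all block densities tend to $r_*$, and
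\[
  \log\PP(\mathcal E_{H,p_h,r_h})=-\Bigl(J_{p_h}(r_h)-\frac{d^3}3h^4+O_d(h^6)\Bigr)\frac{n^2}2+o(n^2).
\]
\end{enumerate}
\end{theorem}

With part (a) restricted to boundary points other than $(\pc(r_*),r_*)$, this is the main result of Lim et al.~\cite[Theorem~1.2]{LIKNY}. Theirs is the only earlier proof known to us, and it treats the two parts by unrelated methods. Part (a) rests on the bipodality theorem of Kenyon, Radin, Ren, and Sadun~\cite{KRRS} for constrained entropy maximizers, together with an analytic continuation of their parametrization. Part (b) requires constructing a candidate and comparing it with all competitors, through a nonlinear rank-one decomposition and a sequence of kernel estimates.

Our contribution is one shorter argument that proves both parts and needs none of these ingredients. It also removes the restriction on the boundary point in part (a).

\subsection{Chatterjee--Varadhan variational problem}

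For a graphon, that is, a symmetric measurable $W:[0,1]^2\to[0,1]$, put
\[
  e(W):=\int W,\qquad I_p(W):=\int J_p(W),\qquad
  t(H,W):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}W(x_i,x_j)\,dx.
\]
Write $v:=|V(H)|$ and $m:=|E(H)|=dv/2$. Call $W$ \emph{feasible} if $t(H,W)\ge r^m$, and set
\[
  \Phi_H(p,r):=\min\{I_p(W):W\text{ is feasible}\}.
\]
The minimum is attained~\cite[Theorem~2.7]{LZ}, and we call the minimizers \emph{optimizers}. The next two published theorems are the starting point. See~\cite{Lovasz} for the cut distance.

\begin{theorem}[Chatterjee--Varadhan~\cite{CV}; see also {\cite[Theorem~2.7]{LZ}}]\label{thm:cv}
For $0<p<r<1$ we have $\log\PP(\mathcal E_{H,p,r})=-\Phi_H(p,r)n^2/2+o(n^2)$. Conditionally on $\mathcal E_{H,p,r}$, the cut distance from $G(n,p)$ to the set of optimizers tends to zero in probability.
\end{theorem}

\begin{theorem}[Lubetzky--Zhao~\cite{LZ}]\label{thm:lz}
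For $d$-regular $H$ with $d\ge2$ and $0<p<r<1$, the constant graphon $r$ is an optimizer if and only if $(r^d,J_p(r))$ lies on the convex minorant of $x\mapsto J_p(x^{1/d})$.
\end{theorem}

By Theorem~\ref{thm:cv}, the following two statements imply Theorem~\ref{thm:informal}. The first contains \cite[Theorems~1.5 and~4.1]{LIKNY}, where $r_0\ne r_*$ is assumed. The second is \cite[Theorems~1.6 and~5.1]{LIKNY}.

\begin{theorem}\label{thm:boundary}
Suppose that $H$ is $d$-regular, where $d\ge2$. There is an analytic function $A_H:(0,1)\to(0,\infty)$, depending only on $d$, with the following property. For every $r_0\in(0,1)$, the point $(\pc(r_0),r_0)$ has an open neighborhood $U$ such that on $U^+:=U\cap\{p<\pc(r)\}$:
\begin{enumerate}[label=(\roman*)]
\item The optimizer $W_{p,r}$ is unique up to relabeling. It is nonconstant and bipodal, and its block sizes and three densities are analytic in $(p,r)$.
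\item Uniformly on $U^+$,
\begin{equation}\label{eq:main-expansion}
  e(W_{p,r})=r-\frac{\lambda}{A_H(r)}+O_{H,U}(\lambda^2),\qquad
  \Phi_H(p,r)=J_p(r)-\frac{\lambda^2}{2A_H(r)}+O_{H,U}(\lambda^3).
\end{equation}
\item If $r_0\ne r_*$, the same block is strictly smaller throughout $U^+$, and its size is $O_{H,U}(\lambda)$. As $p\uparrow\pc(r)$ with $r$ fixed, the density of the larger block tends to $r$, while the cross density has a limit different from $r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:curve}
Suppose that $H$ is $d$-regular, where $d\ge2$. There are $h_0>0$ and analytic functions $p_h,r_h,u_h,\alpha_h$ of $h\in(-h_0,h_0)$, with values $\pc(r_*),r_*,\sqrt{r_*},1/2$ at $h=0$, such that the following holds for $0<h<h_0$. Let $f_h$ equal $u_h-h$ on a set of measure $\alpha_h$ and $u_h+h$ elsewhere, and let $W_h(x,y):=f_h(x)f_h(y)$. Then $p_h<\pc(r_h)$, $t(H,W_h)=r_h^m$, and $W_h$ is the only optimizer at $(p_h,r_h)$ up to relabeling. Moreover,
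\[
  e(W_h)=r_h-(d-1)h^2+O_d(h^4),\qquad
  \Phi_H(p_h,r_h)=J_{p_h}(r_h)-\frac{d^3}3h^4+O_d(h^6).
\]
\end{theorem}

In particular $W_h\to r_*$ in $L^\infty$, whereas in Theorem~\ref{thm:boundary}(iii) the convergence $W_{p,r}\to r$ holds in $L^1$ and fails in $L^\infty$.

\subsection{Proof strategy}

A scalar inequality shows that optimizers near the boundary are close to a constant in $L^2$. The proof then has three steps.

\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{Bipodality.} Adding a few new vertices cannot improve an optimizer $W$, so almost every row $W(x,\cdot)$ minimizes one fixed functional. When $W$ is nearly constant, all minimizers lie on a curve along which this functional is close to $J_p(z)-\beta z^d/d$. Three minimizers would give five critical points, but that function has at most three.

\item \emph{Uniqueness.} A bipodal graphon can approach a constant because a block shrinks, or because its densities merge. In both cases the variance $\sigma$ of the normalized degree function tends to zero. We use as coordinates $\sigma$, the ratio $a$ of the third central moment to $\sigma$, and a number $\theta$ that measures the deviation from rank one. The cost is analytic across $\sigma=0$, and its rescaled stationarity equations are nondegenerate for every $r$.

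\item \emph{The rank-one curve.} Along the boundary, $\theta$ has a simple zero at $r_*$. The curve in Theorem~\ref{thm:curve} is the level set $\theta=0$, and its optimality is already known from step (ii).
\end{enumerate}

Several ideas come from earlier work. The principle that rows solve a one-vertex problem is due to Radin and Sadun~\cite[Theorem~11]{RSworth}, who call the functional ``worth'' in the edge--triangle model. For the edge--2-star model, they passed through the exceptional density $1/2$ by using moments of the degree function and by counting the roots of a scalar equation with Rolle's theorem~\cite{RSstar}. The ratio minimized in Section~\ref{sec:lz} is a multiple of the function $\psi_d$ of~\cite{KRRS}, whose critical point is studied in Theorem~3.3 there. From~\cite{LIKNY} we take the discovery of the rank-one family, the chord argument behind Lemma~\ref{lem:localization}, the rescaling of stationarity equations by powers of a small parameter, and the final quartic computation. The reduction to a curve in step (i) is the classical Lyapunov--Schmidt method. Everything we need from these sources is proved below.

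\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions and records a formula for two-point distributions. Section~\ref{sec:lz} contains the scalar analysis. Sections~\ref{sec:bipodal}, \ref{sec:unique}, and~\ref{sec:singular} carry out the three steps, and Section~\ref{sec:remarks} gives a consequence for a conjecture in~\cite{LIKNY}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphons}

Functions that agree almost everywhere are identified. A graphon is \emph{bipodal} if $[0,1]$ splits into two measurable blocks such that the graphon is constant on each product of blocks. Its block sizes and three values determine it up to \emph{relabeling}, meaning a measure-preserving change of variable. The \emph{rows} of $W$ are the functions $W_x:=W(x,\cdot)$, and its \emph{degree function} is $x\mapsto\int W_x$.

Finner's generalized H\"older inequality~\cite{Finner} states, for $d$-regular $H$, that $t(H,W)\le(\int W^d)^{m/d}$; see \cite[Section~3]{LZ}. Hence
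\begin{equation}\label{eq:holder}
  \int W^d\ge r^d\qquad\text{for every feasible }W.
\end{equation}
Every optimizer satisfies
\begin{equation}\label{eq:active}
  t(H,W)=r^m\qquad\text{and}\qquad e(W)\le r.
\end{equation}
Indeed, if $t(H,W)>r^m$, then $(1-\eta)W+\eta p$ is feasible for small $\eta>0$, and by convexity it costs at most $(1-\eta)I_p(W)<I_p(W)$. The second claim follows from $J_p(e(W))\le I_p(W)\le J_p(r)$.

\subsection{Two-point distributions}

For $a\in\RR$ and $\sigma>0$, let $Y$ be the random variable supported on the roots of $y^2-ay-\sigma$ according to
\begin{equation}\label{eq:two-point}
  y_\pm=\frac{a\pm\sqrt{a^2+4\sigma}}2,\qquad
  \PP(Y=y_\pm)=\frac12\mp\frac{a}{2\sqrt{a^2+4\sigma}}.
\end{equation}
Then $\EE Y=0$, $\EE Y^2=\sigma$, and $\EE Y^3=a\sigma$. Every centered variable with exactly two values arises from a unique pair $(a,\sigma)$. The formulas \eqref{eq:two-point} are singular at $(0,0)$, but expectations are not. Throughout, quotients by $a$ or $a^2$ are extended to $a=0$ by continuity.

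\begin{lemma}[Analyticity of expectations]\label{lem:two-point}
Let $f$ be holomorphic near the segment joining $0$ to $\bar a\in\RR$. Then $\EE f(Y)$ extends analytically to a neighborhood of $(a,\sigma)=(\bar a,0)$, jointly with any parameters on which $f$ depends analytically, and
\begin{align*}
  \EE f(Y)&=f(0)+\sigma\,\frac{f(a)-f(0)-af'(0)}{a^2}+O(\sigma^2),\\
  \EE[Yf(Y)]&=\sigma\,\frac{f(a)-f(0)}a+O(\sigma^2).
\end{align*}
\end{lemma}

\begin{proof}
For a fixed contour around the segment, the residue theorem gives
\[
  \EE f(Y)=\frac1{2\pi i}\oint f(y)\,\frac{y-a}{y^2-ay-\sigma}\,dy.
\]
On the contour, the fraction is analytic in $(a,\sigma)$ near $(\bar a,0)$ and equals $1/y+\sigma/(y^2(y-a))+O(\sigma^2)$. Taking residues gives the first expansion. The second is the first applied to $yf(y)$.
\end{proof}

For a function of two independent copies of $Y$, we apply this contour formula in each variable.

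\section{The Lubetzky--Zhao boundary}\label{sec:lz}

We begin with a count of zeros that will be used twice.

\begin{lemma}[Zero count]\label{lem:zeros}
Let $0<p<1$ and $\beta\ge0$. Counted with multiplicity, $J_p'(z)-\beta z^{d-1}$ has at most three zeros in $(0,1)$. If it has three, then either all of them equal $r_*$, or $r_*$ lies strictly between the smallest and the largest.
\end{lemma}

\begin{proof}
The derivative of this function is $P(z)/(z(1-z))$, where
\begin{equation}\label{eq:P}
  P(z)=1-\beta(d-1)z^{d-1}(1-z),\qquad P'(z)=\beta d(d-1)z^{d-2}(z-r_*).
\end{equation}
If $\beta=0$, then $P$ has no zero. Otherwise the only zero of $P'$ in $(0,1)$ is the simple zero $r_*$, and we apply Rolle's theorem twice.
\end{proof}

For $0<r<1$ and $0\le z\le1$, define
\begin{equation}\label{eq:D}
  D_r(z):=\frac{z^d-r^d}{dr^{d-1}}-(z-r)
  =\frac{(z-r)^2}{dr^{d-1}}\sum_{j=1}^{d-1}jr^{j-1}z^{d-1-j}\ \ge\ \frac12(z-r)^2.
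\end{equation}
Both $J_r$ and $D_r$ vanish only at $z=r$, and to order exactly two. So $J_r(z)/D_r(z)$ is positive and continuous for $(r,z)\in(0,1)\times[0,1]$, and analytic in the interior. Put
\[
  \gamma(r):=\min_{0\le z\le1}\frac{J_r(z)}{D_r(z)}>0,\qquad g_r:=J_r-\gamma(r)D_r\ge0.
\]
Since $J_p(z)-J_p(r)-J_p'(r)(z-r)=J_r(z)$, the function $x\mapsto J_p(x^{1/d})$ exceeds its tangent at $r^d$ by $J_r(z)-J_p'(r)D_r(z)$ at the point $x=z^d$. The condition in Theorem~\ref{thm:lz} says that this excess is never negative, that is, $J_p'(r)\le\gamma(r)$. Now $J_p'(r)=\log\frac r{1-r}+\log\frac{1-p}p$ decreases in $p$ and vanishes at $p=r$. Hence the boundary $\pc(r)\in(0,r)$ and the distance $\lambda$ are given by
\[
  J_{\pc(r)}'(r)=\gamma(r),\qquad \lambda=J_p'(r)-\gamma(r).
\]
In this notation,
\begin{gather}
  J_p(z)-J_p(r)=J_p'(r)\,\frac{z^d-r^d}{dr^{d-1}}+g_r(z)-\lambda D_r(z),\label{eq:decomposition}\\
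  g_r'(z)=J_{\pc(r)}'(z)-\gamma(r)(z/r)^{d-1}.\label{eq:g-prime}
\end{gather}

\begin{lemma}[Factorization of the gap]\label{lem:gap}
The functions $\gamma$ and $\pc$ are analytic on $(0,1)$. There is an analytic function $s:(0,1)\to(0,1)$ such that
\begin{equation}\label{eq:factorization}
  g_r(z)=(z-r)^2(z-s(r))^2K_r(z),
\end{equation}
where $K_r(z)$ is positive and continuous on $(0,1)\times[0,1]$, and analytic in the interior. If $r\ne r_*$, then $r_*$ lies strictly between $r$ and $s(r)$. Finally, $s(r_*)=r_*$ and $K_*:=K_{r_*}(r_*)=d^3/(24r_*^2)$.
\end{lemma}

\begin{proof}
The function $g_r/D_r$ is nonnegative and has a zero in $[0,1]$. It does not vanish at $0$ or $1$, because $g_r\ge0$ while $g_r'(0+)=-\infty$ and $g_r'(1-)=+\infty$. Its zeros therefore have even order. By \eqref{eq:g-prime} and Lemma~\ref{lem:zeros}, $g_r$ has at most four zeros with multiplicity, and $D_r$ accounts for two. So $g_r/D_r$ has exactly one zero $s(r)$, of order two.

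Thus $s(r)$ is the unique minimizer of $J_r/D_r$, and it is nondegenerate. Uniqueness makes $s$ continuous, and the implicit function theorem then makes it analytic. The analyticity of $\gamma$ and $\pc$ follows, and so does \eqref{eq:factorization}.

The derivative $g_r'$ has three zeros, of which the extreme ones are $r$ and $s(r)$. Lemma~\ref{lem:zeros} gives the claims on the position of $s(r)$. For $r=r_*$, the polynomial $P(z)=z(1-z)g_{r_*}''(z)$ in \eqref{eq:P} vanishes at $r_*$, which forces $\beta(d-1)=dr_*^{1-d}$. Hence $24K_*r_*(1-r_*)=P''(r_*)=d^2/r_*$.
\end{proof}

In particular, $(p,r)\mapsto(\lambda,r)$ is an analytic change of variables.

\begin{lemma}[Localization]\label{lem:localization}
For $r$ in a compact subset of $(0,1)$, there is a constant $\kappa>0$ with the following property. If $p<r$, $W$ is feasible, and $e(W)\le r$, then $\Delta:=\int D_r(W)$ satisfies
\[
  \Delta\ge r-e(W)\qquad\text{and}\qquad I_p(W)-J_p(r)\ge\kappa\Delta^2-\lambda\Delta.
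\]
Consequently, every optimizer with $\lambda>0$ satisfies $\|W-r\|_2^2\le2\lambda/\kappa$.
\end{lemma}

\begin{proof}
We have $\Delta=M+\delta$, where $\delta:=r-e(W)\ge0$ and $M:=(\int W^d-r^d)/(dr^{d-1})\ge0$ by \eqref{eq:holder}. Let
\[
  b:=\sum_{j=0}^{d-1}(s(r)/r)^j\ge1,\qquad Q(z):=\frac{z^d-r^d}{r^{d-1}}-b(z-r).
\]
The polynomial $Q$ is divisible by $(z-r)(z-s(r))$, so \eqref{eq:factorization} gives $g_r\ge\kappa Q^2$ on $[0,1]$ with a uniform $\kappa>0$. Also $\int Q(W)=dM+b\delta\ge\Delta$. By Cauchy--Schwarz, $\int g_r(W)\ge\kappa\Delta^2$. Now integrate \eqref{eq:decomposition} and discard the term $J_p'(r)M\ge0$. An optimizer has $I_p(W)\le J_p(r)$, so $\Delta\le\lambda/\kappa$, and \eqref{eq:D} gives the last claim.
\end{proof}

\section{Bipodality of nearly constant optimizers}\label{sec:bipodal}

In this section $(p_n,r_n)\to(p_0,r_0)$ with $0<p_0<r_0<1$, and $W_n$ is a nonconstant optimizer at $(p_n,r_n)$ with $\|W_n-r_0\|_2\to0$. We take $n$ large and drop it from the notation. Constants denoted by $C$ do not depend on $n$. Put
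\[
  w:=e(W),\qquad V:=W/w,\qquad \eps:=\|V-1\|_2,
\]
so that $w\to r_0$ and $\eps\to0$.

\begin{proposition}[Bipodality]\label{prop:bipodal}
For large $n$, the graphon $W$ is bipodal, and its values lie in a compact subinterval of $(0,1)$ independent of $n$. The difference $\chi$ of its two rows satisfies
\begin{equation}\label{eq:row-difference}
  \Bigl\|\chi-\int\chi\Bigr\|_2\le C\eps\,\Bigl|\int\chi\Bigr|.
\end{equation}
\end{proposition}

\subsection{The one-vertex problem}

Choose a vertex $i$ of $H$, and give its neighbors the labels $y_1,\dots,y_d$ in some order. Take the product of $V$ over the $m-d$ edges of $H-i$, and integrate out the labels of all other vertices of $H-i$. Let $k(y_1,\dots,y_d)$ be the average of the result over all choices of $i$ and of the order. Then $k$ is symmetric and $0\le k\le C$. Replacing the factors $V$ by $1$ one at a time shows that $\|k-1\|_2\le C\eps$.

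For measurable $\xi:[0,1]\to[0,1]$, define
\[
  R(\xi):=\frac1d\int k(y_1,\dots,y_d)\,\xi(y_1)\cdots\xi(y_d)\,dy.
\]
Up to normalization, this counts the copies of $H$ through a new vertex with row $\xi$. In particular,
\[
  \bar R:=\int R(W_x)\,dx=\frac1d\,w^{d-m}\,t(H,W).
\]

\begin{lemma}[Rows are minimizers]\label{lem:rows}
There is $\beta\in[0,C]$ such that almost every row $W_x$ minimizes
\[
  \Psi(\xi):=\int J_p(\xi)-\beta R(\xi)
\]
over all measurable $\xi:[0,1]\to[0,1]$.
\end{lemma}

\begin{proof}
Take finitely many functions $\xi_j$ and weights $\pi_j\ge0$ with sum one. Shrink the vertex set of $W$ to measure $1-\eta$, and add new blocks of measures $\eta\pi_j$. Join block $j$ to the old vertices according to $\xi_j$, and use density $p$ between new vertices. The resulting graphon $W^\eta$ satisfies
\begin{align*}
  I_p(W^\eta)&=I_p(W)+2\eta\sum_j\pi_j\Bigl(\int J_p(\xi_j)-I_p(W)\Bigr)+O(\eta^2),\\
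  t(H,W^\eta)&=t(H,W)+2m\,w^{m-d}\,\eta\sum_j\pi_j\bigl(R(\xi_j)-\bar R\bigr)+O(\eta^2).
\end{align*}
Since $W$ is optimal, the convex hull of the points $(\int J_p(\xi)-I_p(W),\,R(\xi)-\bar R)$ misses the open quadrant $(-\infty,0)\times(0,\infty)$. A separating line gives $\alpha,\beta\ge0$, not both zero, such that
\[
  \alpha\Bigl(\int J_p(\xi)-I_p(W)\Bigr)\ge\beta\bigl(R(\xi)-\bar R\bigr)\qquad\text{for all }\xi.
\]
Take $\xi\equiv1$. As $R(1)-\bar R\to(1-r_0^d)/d>0$, we get $\beta\le C\alpha$, and we may normalize to $\alpha=1$. For $\xi=W_x$, both sides have integral zero over $x$. So equality holds for almost every $x$.
\end{proof}

\subsection{Proof of the bipodality proposition}

\begin{proof}[Proof of Proposition~\ref{prop:bipodal}]
\emph{The equation for a minimizer.}
The gradient of $\beta R$ at $\xi$ is the function $\omega:=\beta(\int\xi)^{d-1}+T\xi$, where
\[
  T\xi(y):=\beta\int\bigl(k(y,y_2,\dots,y_d)-1\bigr)\,\xi(y_2)\cdots\xi(y_d)\,dy_2\cdots dy_d.
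\]
Suppose that $\xi$ minimizes $\Psi$. For any competitor $\tilde\xi$ and small $\eta>0$, convexity of $J_p$ gives
\[
  0\le\Psi\bigl(\xi+\eta(\tilde\xi-\xi)\bigr)-\Psi(\xi)
  \le\eta\int\bigl(J_p(\tilde\xi)-J_p(\xi)-\omega\cdot(\tilde\xi-\xi)\bigr)+O(\eta^2).
\]
So $\xi$ also minimizes $\tilde\xi\mapsto\int(J_p(\tilde\xi)-\omega\tilde\xi)$, which can be minimized pointwise. Writing $\phi(\zeta):=(1+\frac{1-p}pe^{-\zeta})^{-1}$ for the inverse of $J_p'$, we obtain $\xi=\phi(\omega)$, that is,
\begin{equation}\label{eq:fixed-point}
  \xi=\phi(\zeta+T\xi)
\end{equation}
with $\zeta=\beta(\int\xi)^{d-1}\in[0,\beta]$. Since $0\le\omega\le C$, Lemma~\ref{lem:rows} now shows that $W$ stays uniformly away from $0$ and $1$.

\medskip\noindent\emph{A curve through all minimizers.}
We solve \eqref{eq:fixed-point} with $\zeta$ as a free complex parameter. On the strip $|\im\zeta|<\pi/2$ we have $|\phi|\le1$ and $|1-\phi|\le1$, so $|\phi'|=|\phi(1-\phi)|\le1$. For complex-valued $\xi,\tilde\xi$ bounded by $1$, Cauchy--Schwarz gives a constant $C_1$, independent of $n$, with
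\begin{equation}\label{eq:T}
  \|T\xi-T\tilde\xi\|_\infty\le C_1\|\xi-\tilde\xi\|_2,\qquad
  \|T\xi-T\tilde\xi\|_2\le C_1\eps\|\xi-\tilde\xi\|_2.
\end{equation}
We may assume $C_1\eps\le1/2$. Set
\[
  \tau:=\frac1{1+2C_1},\qquad S:=\{|\im\zeta|<\tau\},\qquad
  \mathcal X:=\{\xi:\|\xi\|_\infty\le1,\ \|\im\xi\|_2\le2\tau\}.
\]
For $\zeta\in S$ and $\xi\in\mathcal X$, taking $\tilde\xi=\re\xi$ in \eqref{eq:T} shows that $\im(\zeta+T\xi)$ has norm at most $1$ in $L^\infty$ and at most $2\tau$ in $L^2$. Because $\phi$ is $1$-Lipschitz and real on $\RR$, the map $\xi\mapsto\phi(\zeta+T\xi)$ sends $\mathcal X$ to itself and contracts $L^2$-distances by a factor $1/2$. Let $\xi_\zeta$ be its unique fixed point.

The iterates starting from $0$ are holomorphic maps $S\to L^\infty$. They converge uniformly in $L^2$, and hence in $L^\infty$ by the first bound in \eqref{eq:T}. So $\zeta\mapsto\xi_\zeta\in L^\infty$ is holomorphic, and it is real for real $\zeta$. Since $T0=0$,
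\begin{equation}\label{eq:close}
  \|\xi_\zeta-\phi(\zeta)\|_2\le C_1\eps\qquad(\zeta\in S).
\end{equation}
Cauchy's estimate gives $\|\partial_\zeta\xi_\zeta-\phi'(\zeta)\|_2\le C_1\eps/\tau$ for real $\zeta$. On $[0,\beta]$, the derivative $\phi'$ has a positive lower bound independent of $n$. Therefore $\mu(\zeta):=\int\xi_\zeta$ satisfies
\begin{equation}\label{eq:mu}
  \mu'(\zeta)>0,\qquad\|\partial_\zeta\xi_\zeta-\mu'(\zeta)\|_2\le C\eps\,\mu'(\zeta)\qquad(0\le\zeta\le\beta).
\end{equation}

\medskip\noindent\emph{Counting minimizers.}
Put $N(\zeta):=\zeta-\beta\mu(\zeta)^{d-1}$. By uniqueness of the fixed point, each minimizer of $\Psi$ equals $\xi_\zeta$ for some zero $\zeta\in[0,\beta]$ of $N$. For real $\zeta$ we have $J_p'(\xi_\zeta)=\zeta+T\xi_\zeta$, and so
\[
  \frac{d}{d\zeta}\Psi(\xi_\zeta)
  =\int\bigl(J_p'(\xi_\zeta)-\beta\mu(\zeta)^{d-1}-T\xi_\zeta\bigr)\,\partial_\zeta\xi_\zeta
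  =N(\zeta)\mu'(\zeta).
\]
Suppose that $\Psi$ has three distinct minimizers for infinitely many $n$. They give three zeros of $N$ at which $\Psi(\xi_\zeta)$ takes the same value, and Rolle's theorem gives two more zeros between them. Pass to a subsequence along which these five zeros converge and $\beta\to\beta_0$. By \eqref{eq:close}, $N$ converges uniformly on $S$ to $\zeta-\beta_0\phi_0(\zeta)^{d-1}$, where $\phi_0$ is the inverse of $J_{p_0}'$. By Hurwitz's theorem, this limit has at least five real zeros with multiplicity. In the variable $z=\phi_0(\zeta)$ it equals $J_{p_0}'(z)-\beta_0z^{d-1}$, contradicting Lemma~\ref{lem:zeros}.

So, up to a null set, $W$ has at most two distinct rows. Partition $[0,1]$ accordingly. Then $W(x,y)$ depends on $x$ only through its block, and by symmetry the same holds for $y$. Thus $W$ is bipodal. Being nonconstant, it has exactly two rows $\xi_{\zeta_1}\ne\xi_{\zeta_2}$. Integrating \eqref{eq:mu} from $\zeta_1$ to $\zeta_2$ gives \eqref{eq:row-difference}.
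\end{proof}

\section{Optimizers near the phase boundary}\label{sec:unique}

\subsection{Moment coordinates}

Given $a,\theta\in\RR$ and $\sigma>0$, realize the variable $Y$ of \eqref{eq:two-point} as a step function on $[0,1]$, and put
\begin{equation}\label{eq:coordinates}
  V(x,y):=(1+Y(x))(1+Y(y))+\theta\,Y(x)Y(y),\qquad w:=r\,t(H,V)^{-1/m},\qquad W:=wV.
\end{equation}
Whenever this defines a graphon, it has $t(H,W)=r^m$, $e(W)=w$, and degree function $w(1+Y)$. Its cost relative to the constant graphon is
\[
  F(a,\theta,\sigma;\lambda,r):=I_p(W)-J_p(r).
\]
As $\sigma\to0$, the two values of $Y$ tend to $0$ and $a$, and the three values of $W$ tend to
\[
  r,\qquad z:=r(1+a),\qquad q:=r\bigl((1+a)^2+\theta a^2\bigr).
\]
Call $(a,\theta)$ \emph{admissible} for $r$ if $z,q\in(0,1)$. Suppressing the dependence on $r$, define
\[
  a_0:=\frac{s(r)}r-1,\qquad
  G(a):=\frac{2g_r(z)}{a^2}=2r^4(a-a_0)^2K_r(z),\qquad
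  L(a):=\frac{2D_r(z)}{a^2}>0.
\]
Thus $G$ vanishes only at $a_0$, where $G'=0$ and $G''>0$. This remains true at $r=r_*$, and it is the reason why that density needs no separate argument.

\begin{lemma}[Expansion of the cost]\label{lem:cost}
Near every admissible pair, $w$ and $F$ extend analytically across $\sigma=0$, jointly in all variables, and
\begin{equation}\label{eq:cost}
  r-w=\sigma L(a)+O(\sigma^2),\qquad F=\sigma\bigl(G(a)-\lambda L(a)\bigr)+\sigma^2B
\end{equation}
for an analytic function $B(a,\theta,\sigma;\lambda,r)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item At $\sigma=0$ we have $\partial_\theta^2B=r^2J_p''(q)>0$, and more precisely
\begin{equation}\label{eq:B-theta}
  \partial_\theta B=\frac r{a^2}\Bigl(J_p'(q)-2J_p'(z)+J_p'(r)-J_p'(r)\bigl((1+a)^{d-1}-1\bigr)^2\Bigr).
\end{equation}
\item At $\sigma=\lambda=0$ and $a=a_0$ we have $B>0$.
\item Replacing $H$ by another $d$-regular graph changes $w$ and $F$ by analytic multiples of $\theta^2\sigma^3$.
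\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, each $O$-term is an analytic multiple of its argument. By Lemma~\ref{lem:two-point},
\[
  M_0:=\EE(1+Y)^d=1+\frac{d}{2r}\,\sigma L(a)+O(\sigma^2),\qquad
  M_1:=\EE[Y(1+Y)^{d-1}]=\sigma\,\frac{(1+a)^{d-1}-1}a+O(\sigma^2).
\]
Expand $t(H,V)$ according to the set of edges that use the summand $\theta Y(x)Y(y)$. Each term factors over the vertices, and every vertex covered by this set contributes a factor $O(\sigma)$. Two or more edges cover at least three vertices. Hence $t(H,V)=M_0^v+m\theta M_0^{v-2}M_1^2+O(\theta^2\sigma^3)$, and
\begin{equation}\label{eq:w}
  w=rM_0^{-2/d}\bigl(1-\theta M_1^2/M_0^2\bigr)+O(\theta^2\sigma^3).
\end{equation}
This proves the claims about $w$.

With $Y'$ an independent copy of $Y$, we have
\[
  I_p(W)=\EE J_p\bigl(w[(1+Y)(1+Y')+\theta YY']\bigr).
\]
For $y,y'$ between $0$ and $a$, the number $r[(1+y)(1+y')+\theta yy']$ is a convex combination of $r,z,q$, so it lies in $(0,1)$. Lemma~\ref{lem:two-point} therefore applies in each variable. It shows that $I_p(W)$ is analytic in $(p,w,a,\theta,\sigma)$. Since $H$ enters only through $w$, part (iii) follows. The lemma also gives
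\[
  I_p(W)=J_p(w)+\frac{2\sigma}{a^2}J_r(z)+O(\sigma^2)
  =J_p(r)+\frac{2\sigma}{a^2}\bigl(J_r(z)-J_p'(r)D_r(z)\bigr)+O(\sigma^2),
\]
which is \eqref{eq:cost}, because $J_p'(r)=\gamma(r)+\lambda$.

For (i), differentiate to get $\partial_\theta F=w\,\EE[YY'J_p'(W)]+(\partial_\theta w)\,\EE[VJ_p'(W)]$. By Lemma~\ref{lem:two-point} and \eqref{eq:w},
\begin{gather*}
  \EE[YY'J_p'(W)]=\frac{\sigma^2}{a^2}\bigl(J_p'(q)-2J_p'(z)+J_p'(r)\bigr)+O(\sigma^3),\\
  \partial_\theta w=-rM_1^2+O(\sigma^3),\qquad\EE[VJ_p'(W)]=J_p'(r)+O(\sigma).
\end{gather*}
This proves \eqref{eq:B-theta}. One more derivative, with $\partial_\theta q=ra^2$, gives $\partial_\theta^2B$.

For (ii), take $\lambda=0$, $a=a_0$, and small $\sigma>0$. Then $W$ is a feasible graphon with $e(W)<r$, so Lemma~\ref{lem:localization} gives $\sigma^2B=F\ge\kappa(r-w)^2$. Dividing by $\sigma^2$ and letting $\sigma\to0$ yields $B\ge\kappa L(a_0)^2$.
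\end{proof}

\subsection{Proof of the boundary theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
\emph{Coordinates of an optimizer.}
Take any sequence of optimizers whose parameters satisfy $\lambda>0$ and $(\lambda,r)\to(0,r_0)$. They are nonconstant by \eqref{eq:active} and Theorem~\ref{thm:lz}, and they tend to $r_0$ in $L^2$ by Lemma~\ref{lem:localization}. By Proposition~\ref{prop:bipodal} they are eventually bipodal, and \eqref{eq:row-difference} shows that the two blocks have different degrees.

Write the degree function of such an optimizer $W$ as $w(1+Y)$, where $w=e(W)$. Then $Y$ is centered and has two values, so it determines $(a,\sigma)$. The kernel $W/w$ is a linear combination of $1$, $Y(x)+Y(y)$, and $Y(x)Y(y)$. Integrating over $y$ shows that the first two coefficients equal $1$. Together with $t(H,W)=r^m$, this puts $W$ in the form \eqref{eq:coordinates}.

The difference of the two rows is a nonzero multiple of $1+(1+\theta)Y$. So \eqref{eq:row-difference} reads
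\[
  (1+\theta)^2\sigma\le C^2\eps^2,\qquad\text{where}\qquad\eps^2=2\sigma+(1+\theta)^2\sigma^2\to0.
\]
Hence $\sigma\to0$ and $(1+\theta)^2(1-C^2\sigma)\le2C^2$, so $\theta$ is bounded. Also $a=y_-+y_+$ is bounded, since degrees lie in $[0,1]$. Every limit point of $(a,\theta)$ is admissible for $r_0$, because the values of $W$ stay away from $0$ and $1$.

\medskip\noindent\emph{Uniqueness.}
Small changes of $(a,\theta,\sigma)$ give feasible graphons, so the coordinates of $W$ form a critical point of $F$. Dividing $\partial_aF$ by $\sigma$ and $\partial_\theta F$ by $\sigma^2$, we obtain the analytic system
\begin{equation}\label{eq:system}
  G'-\lambda L'+\sigma\,\partial_aB=0,\qquad
  \partial_\theta B=0,\qquad
  G-\lambda L+2\sigma B+\sigma^2\partial_\sigma B=0.
\end{equation}
Every limit point solves it with $\sigma=\lambda=0$ and $r=r_0$. The third equation then forces $a=a_0(r_0)$. For this $a$, the admissible values of $\theta$ form an interval on which $\partial_\theta^2B>0$. So the second equation determines $\theta$; call this value $\theta_0(r_0)$. Thus the coordinates converge to $(a_0(r_0),\theta_0(r_0),0)$ along every sequence as above.

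At this point, the Jacobian of \eqref{eq:system} with respect to $(a,\theta,\sigma)$ is
\[
  \begin{pmatrix}G''&0&*\\ *&\partial_\theta^2B&*\\0&0&2B\end{pmatrix}.
\]
Its determinant $2B\,G''\,\partial_\theta^2B$ is positive by Lemma~\ref{lem:cost}. By the analytic implicit function theorem, \eqref{eq:system} has a locally unique solution $(a,\theta,\sigma)(\lambda,r)$, analytic in a full neighborhood of $(0,r_0)$. If this neighborhood is small enough, every optimizer with $\lambda>0$ is bipodal and has exactly these coordinates; otherwise a sequence of exceptions would contradict the convergence just proved. Since $\sigma>0$ when $\lambda>0$, formulas \eqref{eq:two-point} and \eqref{eq:coordinates} show that the block sizes and densities are analytic there. This proves (i).

\medskip\noindent\emph{Expansions.}
The convergence above, applied with a nearby $r$ in place of $r_0$, gives
\[
  (a,\theta,\sigma)(0,r)=(a_0(r),\theta_0(r),0).
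\]
In particular, $\theta_0$ is analytic on $(0,1)$. Let $L_0(r)$ and $B_0(r)$ be the values of $L$ and $B$ at this point, and define
\[
  A_H(r):=2B_0(r)/L_0(r)^2.
\]
By Lemma~\ref{lem:cost}, this function is positive and analytic on $(0,1)$, and it depends only on $d$. Since $a-a_0(r)$ and $\sigma$ are $O(\lambda)$, we have $G(a)=O(\lambda^2)$. The third equation in \eqref{eq:system} then gives
\begin{equation}\label{eq:sigma}
  \sigma=\frac{L_0(r)}{2B_0(r)}\,\lambda+O(\lambda^2).
\end{equation}
Substituting into \eqref{eq:cost}, we find
\[
  r-w=\frac{L_0^2}{2B_0}\lambda+O(\lambda^2),\qquad
  F=\Bigl(-\frac{L_0^2}{2B_0}+\frac{L_0^2}{4B_0}\Bigr)\lambda^2+O(\lambda^3).
\]
These are the expansions in (ii). By analyticity, the errors are uniform once $U$ is shrunk.

Finally, let $r_0\ne r_*$. Then $a_0(r_0)\ne0$, so we may assume that $a$ has constant sign and is bounded away from zero on $U$. By \eqref{eq:two-point}, the same block is then always the smaller one, and its size is $O(\sigma)=O(\lambda)$. As $\lambda\downarrow0$, the value of $Y$ tends to $a_0(r)$ on that block and to $0$ on the other. So the density of the larger block tends to $r$, and the cross density tends to $s(r)\ne r$. This proves (iii).
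\end{proof}

\section{Optimizers near the singular endpoint}\label{sec:singular}

The graphon \eqref{eq:coordinates} has rank one when $\theta=0$. It remains to locate this level set among the optimizers just found.

\begin{lemma}[A simple zero]\label{lem:simple-zero}
We have $\theta_0(r_*)=0$ and $\theta_0'(r_*)\ne0$.
\end{lemma}

\begin{proof}
Let $r\to r_*$ with $r\ne r_*$, and put $p=\pc(r)$, $a=a_0(r)$, and $\theta=\theta_0(r)$. By Lemma~\ref{lem:gap}, $a\to0$ and $|a|\ge|r-r_*|$. So $a_0$ has a simple zero at $r_*$, and it suffices to show that $\theta/a$ has a finite nonzero limit.

Write $X:=(1+a)^{d-1}$ and $\gamma=\gamma(r)=J_p'(r)$. Here $z=s(r)$ is a zero of $g_r'$, so $J_p'(z)=\gamma X$ by \eqref{eq:g-prime}. By \eqref{eq:B-theta}, the equation $\partial_\theta B=0$ becomes
\[
  J_p'(q)=\gamma\bigl(2X-1+(X-1)^2\bigr)=\gamma X^2.
\]
Let $\hat q:=r(1+a)^2=q-r\theta a^2$. Using \eqref{eq:g-prime} again, and then the mean value theorem,
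\[
  g_r'(\hat q)=J_p'(\hat q)-J_p'(q)=-\Bigl(\frac1{1-r_*}+o(1)\Bigr)\theta a^2.
\]
On the other hand, $\hat q-r\sim2r_*a$ and $\hat q-s(r)\sim r_*a$, so differentiating \eqref{eq:factorization} gives $g_r'(\hat q)\sim12K_*r_*^3a^3$. Comparing the two expressions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
\emph{The curve.}
Consider the analytic solution $(a,\theta,\sigma)(\lambda,r)$ of \eqref{eq:system} near $(0,r_*)$. By Lemma~\ref{lem:simple-zero}, the equation $\theta(\lambda,r)=0$ defines $r$ as an analytic function of $\lambda$, with value $r_*$ at $\lambda=0$. Along this curve $a=O(\lambda)$ and $w=r_*+O(\lambda)$. By \eqref{eq:sigma}, the right-hand side of
\[
  h^2=w\,(\sigma+a^2/4)
\]
vanishes at $\lambda=0$ and has positive derivative there. So this equation defines $\lambda$ as an analytic function of $h^2$, positive for small $h\ne0$. The quantities $p=p_h$, $r=r_h$, $w$, $a$, $\sigma$, and $F$ become analytic functions of $h^2$, with $a=O(h^2)$. Therefore
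\[
  u_h:=\sqrt w\,\Bigl(1+\frac a2\Bigr),\qquad\alpha_h:=\frac12+\frac{a\sqrt w}{4h}
\]
are analytic in $h$ and have the required values at $h=0$. For $h>0$, formula \eqref{eq:two-point} shows that $f_h:=\sqrt w\,(1+Y)$ equals $u_h-h$ on a set of measure $\alpha_h$ and $u_h+h$ elsewhere. Thus $W_h$ is the graphon \eqref{eq:coordinates}. It has $H$-density $r_h^m$, and it is the unique optimizer by the proof of Theorem~\ref{thm:boundary}.

\medskip\noindent\emph{Expansions.}
We have $\sigma=h^2/r_*+O(h^4)$ and $L(0)=(d-1)r$. So \eqref{eq:cost} gives
\[
  \delta:=r_h-e(W_h)=(d-1)h^2+O(h^4).
\]
Since $(\int f_h^d)^v=t(H,W_h)=r_h^m$, we have $\int W_h^d=r_h^d$. Integrating \eqref{eq:decomposition} therefore gives $F=\int g_{r_h}(W_h)-\lambda\delta$. By \eqref{eq:main-expansion}, $\lambda\delta\sim-2F$ as $h\downarrow0$, and hence $F\sim-\int g_{r_h}(W_h)$.

Both $r_h$ and $s(r_h)$ are $r_*+O(h^2)$, and so is the cross density of $W_h$. On the two diagonal squares, whose total area tends to $1/2$, we have $W_h=r_*\pm2\sqrt{r_*}\,h+O(h^2)$. By Lemma~\ref{lem:gap},
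\[
  \int g_{r_h}(W_h)\sim\frac12K_*\bigl(2\sqrt{r_*}\,h\bigr)^4=\frac{d^3}3h^4.
\]
As $F$ is analytic in $h^2$, it follows that $F=-d^3h^4/3+O(h^6)$.

\medskip\noindent\emph{Dependence on $H$.}
By Lemma~\ref{lem:cost}(iii), the restrictions to $\theta=0$ of $w$, $F$, and the system \eqref{eq:system} depend only on $d$. So the curve constructed for one $d$-regular graph solves \eqref{eq:system} for every other. By local uniqueness, the curves agree near $h=0$. The error constants above can thus be chosen in terms of $d$ alone, with $h_0$ depending on $H$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lim et al.~\cite[Conjecture~7.1]{LIKNY} conjecture that all symmetry-breaking optimizers are bipodal, and that uniqueness fails exactly along one curve. Theorem~\ref{thm:boundary} shows that neither a failure of bipodality nor a failure of uniqueness can accumulate at a boundary point $(\pc(r),r)$ with $0<r<1$.

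The last assertion of their conjecture says that every number in $(0,1/2]$ is the limiting size of the smaller block along some continuous path of unique optimizers approaching $(\pc(r_*),r_*)$. This follows from the moment coordinates. Fix $b\ge0$, and let $\eta\downarrow0$ along the path $r=r_*+b\eta$, $\lambda=\eta^2$. Then $a/\eta\to a_0'(r_*)b$ with $a_0'(r_*)\ne0$. By \eqref{eq:sigma}, $\sigma/\eta^2$ tends to a constant $\sigma_1>0$ independent of $b$. By \eqref{eq:two-point}, the size of the smaller block tends to
\[
  \frac12-\frac{|a_0'(r_*)|\,b}{2\sqrt{a_0'(r_*)^2b^2+4\sigma_1}},
\]
which takes every value in $(0,1/2]$ as $b$ ranges over $[0,\infty)$.

We do not address the global assertions of the conjecture. The count of minimizers in Section~\ref{sec:bipodal} needs the kernel $k$ to be nearly constant, and a different count would be required far from the boundary.

\paragraph{AI disclosure.}
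This paper was written by an AI model. Its proofs have not been checked by a proof assistant.

\end{document}
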